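\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{Neumaier graphs with at most five eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neumaier graphs with at most four distinct eigenvalues are known to be strongly regular. We show that the same holds with five in place of four, unless both the regular cliques and the smallest eigenvalue are polynomially large. More precisely, a Neumaier graph with exactly five distinct eigenvalues, regular cliques of order $s+1$ and smallest eigenvalue $-m$ has at most $\min\{s,m\}^K$ vertices, where $K$ is an absolute constant. We also prove the bound $m^K$, for any number of eigenvalues, for strictly Neumaier graphs whose regular cliques cover the vertex set.
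\end{abstract}

\section{Introduction}

A graph is \emph{edge-regular} if it is regular and all its edges lie in equally many triangles. A clique is \emph{regular}, with \emph{nexus} $e>0$, if each vertex outside it has exactly $e$ neighbours in it. Non-complete edge-regular graphs that have a regular clique are called \emph{Neumaier graphs}, and those that are not strongly regular are called \emph{strictly Neumaier}. Neumaier \cite{N81} asked whether the latter exist. Greaves and Koolen \cite{GK} showed that they do, and many constructions have followed; see \cite{EGP,ACDKV} and the references there.

Abiad, De Bruyn, D'haeseleer and Koolen \cite{ADDK} proved that no Neumaier graph has exactly four distinct eigenvalues, so that a strictly Neumaier graph has at least five. Examples with five were found by De Bruyn, Evans, Goryainov and Koolen \cite{DEGK}, and Greaves and Tan \cite{GT} constructed infinitely many. Hence the result of \cite{ADDK} can only extend to five eigenvalues for a part of the parameter range.

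It was also shown in \cite{ADDK} that Neumaier graphs with smallest eigenvalue $-2$ are strongly regular. Yang and Koolen \cite{YK} studied edge-regular graphs with fixed smallest eigenvalue and large valency, and obtained a finiteness result for strictly Neumaier graphs as an application. The general structure theory for a fixed smallest eigenvalue \cite{KKY} relies on Ramsey's theorem and does not give polynomial bounds.

In this paper we prove that there is an absolute constant $K$ such that
\[ v\le \min\{s,m\}^K \]
for every Neumaier graph with $v$ vertices, exactly five distinct eigenvalues, regular cliques of order $s+1$ and smallest eigenvalue $-m$ (Theorem \ref{main}). Thus a strictly Neumaier graph has at least \emph{six} distinct eigenvalues as soon as one of $s$ and $m$ is less than $v^{1/K}$. There are no exceptional families, in contrast with the case of strongly regular graphs \cite{N79}. We know of no earlier bound in terms of $s$ for arbitrary nexus; for $m$, the point is that the bound is polynomial. The graphs of \cite{GT} show that $K\ge3$. We do not determine the best exponent.

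In Section \ref{sec2} we give two characterizations of strongly regular Neumaier graphs. The first locates the five eigenvalues guaranteed by \cite{ADDK}. The second gives $v\le m^K$, with no assumption on the number of eigenvalues, for strictly Neumaier graphs in which every vertex lies in a regular clique. In Section \ref{sec3} we derive feasibility conditions for five eigenvalues and prove the main theorem.

\section{Strongly regular Neumaier graphs}\label{sec2}

Let $\Gamma$ be a Neumaier graph with $v$ vertices, valency $k$, $\lambda$ triangles on each edge, adjacency matrix $A$ and smallest eigenvalue $-m$. All regular cliques have the same order $c=s+1$ and the same nexus $e$ \cite[Theorem 1.1]{N81}. Let $C$ be one of them, and put
\[ \theta:=s-e,\qquad n:=k/s. \]
Counting the edges that leave $C$, and the triangles on the edges of $C$, gives
\begin{equation}\label{par}
ev=c(k-\theta),\qquad \lambda=\theta+n(e-1).
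\end{equation}
We write $\chi_X$ for the characteristic vector of a set $X$, $\ep_x$ for a standard basis vector, and $\one$ and $J$ for the all-one vector and matrix. The graph $\Gamma$ is connected, and $\theta$ is an eigenvalue because $A\chi_C=\theta\chi_C+e\one$. An eigenvalue $\omega$ has multiplicity $f_\omega$, and $E_\omega$ is the orthogonal projection onto its eigenspace.

We have $v-2k+\lambda\ge0$, with equality only for complete multipartite graphs \cite[Lemma 2.2]{ADDK}, and by \eqref{par} equality holds if $\theta=0$. So a strictly Neumaier graph has $v-2k+\lambda\geq1$, $\theta\ge1$ and $s\ge2$. It also has $m\ge2$, since a connected regular graph with $m<2$ is complete or an odd cycle \cite[Section 3.12]{BCN}.

We denote the operator norm by $\|\cdot\|$ and the Frobenius norm by $\|\cdot\|_F$. The entrywise product satisfies $\rk(X\circ Y)\le\rk X\cdot\rk Y$; our uses of this follow the proof of the absolute bound \cite{DGS}. We also use Schur's results that, for positive semidefinite $Y$, the matrix $Y\circ Y$ is positive semidefinite and
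\begin{equation}\label{schur}
\|X\circ Y\|\le\|X\|\max_x Y_{xx}.
\end{equation}

\subsection{A characterization using three intervals}

Define
\[ M:=(A-\theta I)(A+nI)-neJ. \]
By \eqref{par}, $M\one=0$ and $M$ vanishes on the diagonal and on the edges. For distinct non-adjacent $x,y$, the entry $M_{xy}$ is the number of their common neighbours minus $ne$. So $\Gamma$ is strongly regular if and only if $M=0$. Since $\tr M=\tr MA=0$, we have
\begin{equation}\label{mom}
\sum_{\omega\ne k}f_\omega(\omega-\theta)(\omega+n)(\omega-x)=0\qquad\text{for all real }x.
\end{equation}
For the two outer intervals, the next result follows from \cite[Theorem 2.14]{ADDK}. Adding the middle one yields the theorem of \cite{ADDK} on four eigenvalues.

\begin{proposition}\label{three}
A Neumaier graph is strongly regular if and only if one of the intervals $(-\infty,-n)$, $(-n,\theta)$, $(\theta,k)$ contains no eigenvalue.
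\end{proposition}
\begin{proof}
If $M=0$, all eigenvalues lie in $\{k,\theta,-n\}$. If $M\neq0$, some eigenvalue lies outside this set. Then \eqref{mom} with $x=-n$ gives an eigenvalue in $(\theta,k)$, and with $x=\theta$ it gives one below $-n$. Both contribute positively to $\tr M=\sum_{\omega\ne k}f_\omega(\omega-\theta)(\omega+n)=0$. So there is an eigenvalue in $(-n,\theta)$ as well.
\end{proof}

\subsection{A characterization using the smallest eigenvalue}\label{sec22}

The goal of this subsection is the following result. It applies to all vertex-transitive Neumaier graphs and to all those with a spread of regular cliques.

\begin{theorem}\label{cover}
There is an absolute constant $K$ such that a Neumaier graph with $v>m^K$, in which every vertex lies in a regular clique, is strongly regular.
\end{theorem}

All our bounds have the form $v\le p^K$ for a strictly Neumaier graph, where $p=m$ or $p=s$. We prove them by assuming $v>p^K$ and finding a contradiction. \emph{Throughout, $O(x)$ denotes a number, vector or matrix of norm at most $p^{K_0}x$, where $K_0$ is an absolute constant independent of $K$.} Only finitely many such estimates occur, and $K$ is chosen last. Since $v\le ck$ and $k<ms$, the valency $k$ then exceeds every quantity $O(1)$ that we meet, and for $p=m$ so does $s$. In this subsection $p=m$.

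We need the following theorem of Jin, Milojevi\'c, Tomon and Zhang.

\begin{theorem}[{\cite[Theorem 1.2]{JMTZ}}]\label{jmtz}
Let $0<\gamma<1/10$ and let $d$ be sufficiently large in terms of $\gamma$. A graph with average degree $d$ and smallest eigenvalue at least $-d^\gamma$ has a clique of order at least $d^{1-4\gamma}$.
\end{theorem}

The lines below are quasi-cliques as in \cite{KKY,YK}, a notion rooted in work of Hoffman; for the first step of the proof compare \cite{GKP}. We give a full proof because we need polynomial estimates.

\begin{lemma}\label{lines}
Let $\Gamma$ be strictly Neumaier with $v>m^K$. There are an integer $r$ with $2\le r\le 2m$ and a family of sets of vertices, called lines, with the following properties.
\begin{itemize}
\item[$(a)$] Every vertex lies on $r$ lines, every edge lies in exactly one line, and every regular clique is a line.
\item[$(b)$] A line has $s+O(1)$ vertices, each adjacent to all but $O(1)$ of the others. Two lines share $O(1)$ vertices.
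\item[$(c)$] Two vertices on no common line have $O(1)$ common neighbours.
\item[$(d)$] Both $e$ and $\kappa:=k-rs$ are $O(1)$. If $e\ge2$, then $\kappa=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $A+mI$ as the Gram matrix of vectors $u_x$. Put $h=\lceil4m^2\rceil$ and $\eta=1/(500m^2)$. Call a clique large if its order is at least $1000m^4$.

Let $X$ be a large clique, and let $x\notin X$ have $j$ neighbours in $X$, forming the set $X'$. The Cauchy--Schwarz inequality for $A+mI$, applied to $\ep_x$ and $\chi_{X'}-\frac j{|X|}\chi_X$, gives $j(|X|-j)/|X|\le m(m-1)$. So $\min\{j,|X|-j\}\le2m^2$. Let $z_X$ be the mean of the $u_y$ with $y\in X$. Then every $u_x\cdot z_X$ is within $\eta$ of $0$ or of $1$. The vertices for which it is near $1$ form a set $Q\supseteq X$, and the sets $Q$ that arise in this way are the lines. For $x,y\in Q$, the vectors $w_x=u_x-z_X$ satisfy $|w_x\cdot w_y-(A+mI-J)_{xy}|\le3\eta$.

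If $x\in Q$ had non-neighbours $y_1,\dots,y_h$ in $Q\setminus\{x\}$, then
\[ \textstyle\|\sqrt h\,w_x+\sum_i w_{y_i}\|^2\le2hm-2h\sqrt h+12\eta h^2<0. \]
If $x\notin Q$ had neighbours $y_1,\dots,y_h$ in $Q$, then Cauchy--Schwarz for $u_x$ and $\sum_iw_{y_i}$ would give $h^2(1-\eta)^2\le m(hm+3\eta h^2)$, which is false too. By these two facts, distinct lines share fewer than $2h$ vertices. Hence $z_X\cdot z_Y\le6\eta$ if the large cliques $X,Y$ define distinct lines. If $x$ lies on $j$ lines, then Cauchy--Schwarz for $u_x$ and the sum of $j$ corresponding vectors $z_X$ gives $j^2(1-\eta)^2\le m(j(1+\eta)+6\eta j^2)$. So $j\le2m$.

The ends of an edge have $\lambda\ge s-1$ common neighbours. These contain no coclique of order above $m^2$, because $K_{1,j}$ has eigenvalue $-\sqrt j$. By Tur\'an's theorem they induce a graph of average degree at least $\lambda/m^2-1$. By interlacing and Theorem \ref{jmtz} with $\gamma=1/20$, this graph has a large clique. So every edge lies in a line.

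A common neighbour of distinct vertices $x,y$ therefore lies on a line through both, or in $Q\cap Q'$ for distinct lines $Q\ni x$ and $Q'\ni y$. So $x$ and $y$ have $\sum_{Q\ni x,y}|Q|+O(1)$ common neighbours, which proves $(c)$. Every line $Q$ has an edge that is in no other line, as $|Q|>4mh+h$. Thus $|Q|=\lambda+O(1)$, and no edge is in two lines. A vertex on $j$ lines has valency $j\lambda+O(1)$, so $j$ is a constant $r$.

The line defined by a regular clique $C$ is either $C$ or the whole vertex set. In the second case the complement of $\Gamma$ has valency below $h$. Adjacent vertices have a common non-neighbour, because $v-2k+\lambda\ge1$, so this gives the contradiction $k\le h^2$. Hence $C$ is a line, $r\ge2$ and $e<h$. Now \eqref{par} gives $\lambda=s+O(1)$, so $\kappa=O(1)$. It also shows that $s$ divides $\kappa(e-1)$, which must then be zero.
\end{proof}

Put $t=r-1$. By \eqref{par} we have $v=ts^2/e+O(s)$, and there are $\ell=rts/e+O(1)$ lines. Let $N$ be the incidence matrix of vertices and lines, and define $B,D,H,W$ by
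\[ B=NN^{\top}=A+rI+D,\qquad H=N^{\top}N=\operatorname{diag}(|Q|)+W. \]
The matrix $D$ vanishes on the diagonal and on the edges. Its other entries count the lines through two vertices, and its row sums are $O(1)$. The entries of $H-sI$ are $O(1)$, so
\begin{equation}\label{H}
(H-sI)N^{\top}\ep_x=O(\sqrt s),\qquad B\ep_x=O(\sqrt s),\qquad \|H-sI\|_F^2=O(s^2).
\end{equation}
In particular, only $O(1)$ eigenvalues of $H$, counted with multiplicity, are less than $s/2$.

\begin{proof}[Proof of Theorem \ref{cover}]
Suppose that $\Gamma$ is strictly Neumaier. We show that $D=0$ and $\kappa=0$. Then $A+nI=B$ is positive semidefinite, contrary to Proposition \ref{three}.

There are at least $v/c$ regular cliques. Such a clique $C$ meets every other line at most once, so $W\ep_C$ is a $0/1$ vector with $tc$ ones. For any other regular clique $C'$ we have
\begin{align}
NW\ep_C&=(B-cI)\chi_C=e\one+(t-e)\chi_C+D\chi_C,\label{NW}\\
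(W^2)_{CC'}&=\chi_{C'}^{\top}NW\ep_C-cW_{CC'}=ec-(c-t+e)W_{CC'}+\chi_{C'}^{\top}D\chi_C.\label{W2}
\end{align}
By \eqref{NW}, the vector $g_C=W\ep_C-\frac er\one$ satisfies $g_C^{\top}Hg_C=O(s)$. So its component along the eigenvalues of $H$ that are at least $s/2$ is $O(1)$. Moreover, $g_C\cdot g_{C'}-(W^2)_{CC'}$ is constant, also for $C=C'$. Hence there is a matrix $G$, indexed by the regular cliques, with $\rk G=O(1)$ and $G_{CC'}=(W^2)_{CC'}/c+O(1/s)$. Put $j=(\rk G+1)^2+1$. Call $C$ and $C'$ linked if $\chi_{C'}^{\top}D\chi_C>\sqrt s$. A regular clique is linked to $O(\sqrt s)$ others.

Choose $j$ pairwise unlinked regular cliques greedily. On them, $(G-eJ)\circ(G-(e-1)J)$ has rank less than $j$, and by \eqref{W2} it equals $(t-e)(t-e+1)I+O(s^{-1/2})$. So $e\in\{t,r\}$. The entries of $NW\ep_C$ are at most $r$. So if $e=r$, then \eqref{NW} gives $D\chi_C=0$ for all $C$. Then $D=0$, and $\kappa=0$ because $e\ge2$.

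Let $e=t$, and call $C$ bad if $D\chi_C\ne0$. For disjoint $C,C'$ we have $(W^2)_{CC'}\ge tc$. So $W\ep_C=W\ep_{C'}$, and $D\chi_C=D\chi_{C'}$ by \eqref{NW}. A vertex is in the support of $D\chi_C$ for only $O(1)$ cliques $C$, so a bad clique is disjoint from only $O(1)$ regular cliques. If there were $s^{2/3}$ bad cliques, we could choose $j$ of them that pairwise meet and are unlinked. On these, $G-(e-1)J=I+O(s^{-1/2})$, which contradicts its rank. So fewer than $s^{2/3}$ cliques are bad.

Suppose $e=t=1$, and take a regular clique $C$ that is not bad. By \eqref{NW}, exactly one of the two lines on each vertex is in the support of $W\ep_C$. So no three lines meet pairwise, and the $s-1$ common neighbours of an edge all lie on its line. In this case, therefore, every line $Q$ has $|Q|\ge c$, and it is a clique if $|Q|=c$.

Finally we show that $|Q|\le c$ whenever $e=t$. Every vertex with a non-zero row in $D$ lies in a bad clique, so $Q$ contains $O(s^{2/3})$ non-adjacent pairs. Let $w$ be the projection of $\chi_Q$ onto $\one^\perp$. Then
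\begin{align*}
0\le\|(A-\theta I)w\|^2&=\chi_Q^{\top}M\chi_Q-(\theta+n)\,w^{\top}(A-\theta I)w\\
&=-(\theta+n)|Q|(|Q|-c)(1-e/c)+O(s^{5/3}).
\end{align*}
So $|Q|\le c$. If $e=1$, all lines are now cliques of order $c$, so $D=0$ and $\kappa=0$. If $e\ge2$, then $\kappa=0$, and $k+r+(D\one)_x=\sum_{Q\ni x}|Q|\le rc$ gives $D=0$.
\end{proof}

\section{Neumaier graphs with five eigenvalues}\label{sec3}

We now come to our main result.

\begin{theorem}\label{main}
There is an absolute constant $K$ such that every Neumaier graph with exactly five distinct eigenvalues satisfies $v\le\min\{s,m\}^K$.
\end{theorem}

Let $\Gamma$ be such a graph. By Proposition \ref{three}, its eigenvalues are $k,a,\theta,b,-m$ with
\[ k>a>\theta>b>-n>-m. \]
We abbreviate $f_{-m}$ and $E_{-m}$ to $f_m$ and $E_m$. Each $E_\omega$ is a linear combination of $I$, $A$, $A^2$, $A^3$ and $J$, so it has constant diagonal $f_\omega/v$.

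We use two elementary facts. First, algebraic conjugates of an eigenvalue are eigenvalues of the same multiplicity. Second, call a rational polynomial \emph{small} if its degree is at most $6$ and all numerators and denominators of its coefficients are $O(1)$. Let $x=k$ if $p=s$, and $x=s$ if $p=m$. Then a small polynomial that vanishes at $x$ is zero. Moreover, if $F,G$ are small and $G(x)/F(x)$ is an integer, then $F$ divides $G$. Indeed, for the remainder $R$, the number $R(x)/F(x)$ is $O(1/x)$ and has denominator $O(1)$, so $R(x)=0$.

\subsection{Feasibility conditions}

By \eqref{par},
\[ Z:=\sum_{\omega\ne k}f_\omega(\theta-\omega)=(v-1)\theta+k=\frac{s(\theta+1)(k-\theta)}e. \]
For a polynomial $\varphi$ of degree at most two, \eqref{mom} gives
\begin{equation}\label{quad}
\sum_{\omega\ne k}f_\omega(\theta-\omega)\varphi(\omega)=Z\varphi(-n).
\end{equation}

\begin{lemma}
We have
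\begin{align}
f_a(a-\theta)(a-b)(a+m)&=Z(b+n)(m-n),\label{fa}\\
f_b(\theta-b)(a-b)(b+m)&=Z(a+n)(m-n),\label{fb}\\
f_m(\theta+m)(a+m)(b+m)&=Z(a+n)(b+n),\label{fm}\\
\tr M^2&=Z(a+n)(b+n)(m-n).\label{M2}
\end{align}
\end{lemma}
\begin{proof}
For the first three, let $\varphi$ in \eqref{quad} vanish at two of $a,b,-m$. For the last, take $\varphi(x)=(\theta-x)(x+n)^2+(x-a)(x-b)(x+m)$.
\end{proof}

Let $\mathcal U$ be the $s$-dimensional space of vectors supported on $C$ with sum zero.

\begin{lemma}\label{clique}
For every unit vector $u\in\mathcal U$ and every real $x$,
\begin{equation}\label{u}
u^{\top}(A-\theta I)(A-xI)u=(\theta+1)(x+n).
\end{equation}
For each $\omega\in\{a,b,-m\}$ there is a unit vector $u\in\mathcal U$ with $\|E_\omega u\|^2\ge c/v$.
\end{lemma}
\begin{proof}
The identity follows from $u^{\top}Mu=0$, $Ju=0$ and $u^{\top}Au=-1$. The principal submatrix of $E_\omega$ on $C$ is positive semidefinite, with row sums zero, trace $cf_\omega/v$ and rank at most $f_\omega$. So it has an eigenvector in $\mathcal U$ with eigenvalue at least $c/v$.
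\end{proof}

\begin{lemma}\label{strict}
We have $(\theta+1)f_m^2>es$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{clique} with $\omega=-m$ and $x=b$. No eigenvalue lies strictly between $b$ and $\theta$, and $c/v=e/(k-\theta)$. Hence
\begin{equation}\label{ineq}
(\theta+1)(k-\theta)(b+n)\ge e(\theta+m)(b+m).
\end{equation}
With \eqref{fm} this gives $f_m\ge s(a+n)/(a+m)$. As $(x+n)/(x+m)$ is increasing for $x>-m$,
\[ f_m>\frac{s(b+n)}{b+m}\qquad\text{and}\qquad f_m>\frac{s(\theta+n)}{\theta+m}>\frac{k-\theta}{\theta+m}. \]
Multiply these inequalities and use \eqref{ineq} again.
\end{proof}

\subsection{The bound in terms of the regular cliques}

Here $p=s$, and we suppose that $v>s^K$. Note that $v$ and $Z$ are $O(k)$. Since $f_\omega\omega^2\le vk$, an eigenvalue with $k=O(|\omega|)$ has multiplicity $O(1)$. In particular $f_m=O(1)$.

\begin{lemma}\label{outlier}
Let $\tau=\max\{a,|b|\}$. Then $k=O(\tau)$.
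\end{lemma}
\begin{proof}
Write $A=L+R$ with $L=\frac kvJ-mE_m$, so that $\|R\|=\tau$ and $A^2=L^2+R^2$. Put
\[ Y=L^2-\lambda J=(k^2/v-\lambda)J+m^2E_m. \]
By \eqref{par}, $k^2/v-\lambda\ge k(\theta+1)/(cs)-\theta\ge k/(cs)$. So $Y$ is positive semidefinite, and its constant diagonal entry lies between $k/(cs)$ and $k$. Edge-regularity says that $A\circ(A^2-\lambda J)=0$, that is,
\[ L\circ Y=-R\circ Y-A\circ R^2. \]
We have $\|R\circ Y\|\le\tau k$ by \eqref{schur}, and $\|A\circ R^2\|\le\|R^2\|_F\le\tau\sqrt{vk}$. As $L\circ Y$ has rank $O(1)$, its trace is $O(\tau k)$. Hence $k-f_mm=\tr L=O(\tau)$. Substituting this in \eqref{fm} and dividing by $k^3$, we get
\[ \frac1{f_m^2}=\frac{\theta+1}{es}+O(\tau/k). \]
By Lemma \ref{strict} the two fractions differ, and so they differ by at least $1/(esf_m^2)$.
\end{proof}

\begin{lemma}\label{bsmall}
The eigenvalue $b$ is a negative integer. The numbers $b$ and $f_a$ and the integer
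\[ j:=(k-\theta)+f_a(a-\theta)-f_m(m+\theta) \]
are all $O(1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{outlier} we can write $\{a,b\}=\{\omega,\omega'\}$ with $f_{\omega'}=O(1)$. The matrix
\[ Y=(A-\theta I)(A-\omega I)-(\lambda-\theta-\omega)J \]
vanishes on the edges and has diagonal entries $(\theta+1)(\omega+n)>0$. It is a combination of $J$, $vE_{\omega'}$ and $vE_m$ with coefficients $O(k)$, so it has rank $O(1)$. Since $\theta\ge1$, the product $(A-\theta I)\circ Y$ is a non-zero multiple of $I$. Hence $v\le(1+f_\omega+f_{\omega'}+f_m)\rk Y$, and $v=O(f_\omega)$. The definition of $Z$ gives $f_\omega(\theta-\omega)=O(k)$, so $\omega=O(1)$.

Now put $R=\theta I+(\omega-\theta)E_\omega$ and $L=A-R$. Then $\|R\|$ and $\rk L$ are $O(1)$. By \eqref{schur}, the matrix $L\circ Y=-R\circ Y$ has norm $O(k)$. It has rank $O(1)$, so its trace $(\theta+1)(\omega+n)\tr L$ is $O(k)$. Therefore
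\[ \tr L=f_\omega(\theta-\omega)-v\theta=O(1). \]
This forces $\omega<\theta$, so $\omega=b$ and $j=\tr L$. As $f_b$ exceeds $f_a$ and $f_m$, the eigenvalue $b$ is an integer, and so is $j$.

The projection onto the $\theta$-eigenvector $\chi_C-\frac cv\one$ has diagonal entries $1/c-1/v$ on $C$. So $f_\theta\ge v/c-1$ and $f_b\le vs/c$. Now $f_b(\theta-b)=v\theta+O(1)$ gives $b<0$.
\end{proof}

\begin{proof}[Proof that $v\le s^K$]
Put $d=\theta-b\ge\theta+1$ and $y=(k-\theta)/d$. The map $\omega\mapsto(\theta-\omega)/d$ sends $\theta$ and $b$ to $0$ and $1$. Let $\xi<0$, $\eta>1$ and $\nu$ be the images of $a$, $-m$ and $-n$. Then
\[ \nu=\nu_0+y/s,\qquad\text{where}\quad 0<\nu_0=\frac{c\theta}{sd}<1. \]
Put $P_i=f_a\xi^i+f_m\eta^i$ and $\zeta=s(\theta+1)/e$. By Lemma \ref{bsmall} and \eqref{quad},
\begin{equation}\label{P}
P_1=y-j/d,\qquad P_2-P_1=\zeta y(\nu-1),\qquad P_3-P_2=\nu(P_2-P_1).
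\end{equation}
We use these formulas to regard $\nu,P_1,P_2,P_3$ as small polynomials in $y$, while $P_0=f_a+f_m$ is a constant. Let
\[ U=P_0P_2-P_1^2,\qquad T=P_0^2P_3-3P_0P_1P_2+2P_1^3. \]
At the actual value of $y$ we have $U=f_af_m(\eta-\xi)^2$ and $T=f_af_m(f_a-f_m)(\eta-\xi)^3$. So
\begin{equation}\label{id}
f_af_mT^2=(f_a-f_m)^2U^3
\end{equation}
holds there. Both sides are small polynomials in $k=dy+\theta$, so \eqref{id} is an identity.

Suppose $f_a\ne f_m$. Then \eqref{id} gives $U=f_af_m\Delta^2$ and $T=f_af_m(f_a-f_m)\Delta^3$ for a real polynomial $\Delta$ of degree at most one, whose actual value is $\eta-\xi$. So $\xi=(P_1-f_m\Delta)/P_0$ and $\eta=(P_1+f_a\Delta)/P_0$ extend to affine functions of $y$, and $P_i=f_a\xi^i+f_m\eta^i$ holds identically for $i\le3$. At $y=0$ and at $y=y_1:=s(1-\nu_0)>0$, \eqref{P} gives
\[ f_a\xi(\xi-1)+f_m\eta(\eta-1)=0=f_a\xi^2(\xi-1)+f_m\eta^2(\eta-1). \]
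Thus $\xi,\eta\in\{0,1\}$ at both points. At the actual value of $y$, which exceeds $y_1$, we have $\xi<0$ and $\eta>1$. Hence $\xi=1-y/y_1$ and $\eta=y/y_1$. Then $\xi(\xi-1)=\eta(\eta-1)$, and the last equation of \eqref{P} becomes $\nu=P_1/P_0$. At $y=y_1$ this says $1=f_m/(f_a+f_m)$, a contradiction.

Suppose $f_a=f_m$. Then $T=0$, and with $z=P_1/f_a$ this identity reads
\[ (\zeta/f_a)\,y\,(\nu-1)(3z-2-2\nu)=z(z-1)(z-2). \]
Regard $y$ and $\nu$ as increasing affine functions of $z$. The three factors $y$, $\nu-1$ and $3z-2-2\nu$ vanish at $z=0,1,2$ in some order, and $y$ vanishes before $\nu-1$ because $\nu_0<1$. So their zeros are $(0,1,2)$, $(0,2,1)$ or $(1,2,0)$. The last two zeros determine $\nu$, and give $\nu=z$, $\nu=z/2$ and $\nu=z-1$ respectively. In each case $\nu=0$ where $y=0$, contrary to $\nu_0>0$.
\end{proof}

\subsection{The bound in terms of the smallest eigenvalue}

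Now $p=m$, and we suppose that $v>m^K$. We use Lemma \ref{lines} and the notation that follows it. In particular $n=r+O(1/s)$. We first show that all lines are cliques, and then that this is impossible.

\begin{lemma}\label{cells}
Suppose $D\ne0$. Then $a$ is an integer, $\beta:=r+b$ and $\gamma:=m-r$ are positive integers, and $\beta\le t$. Moreover, $E:=E_b+E_m$ satisfies $\tr(BE)=O(1)$.
\end{lemma}
\begin{proof}
Take $x,y$ with $D_{xy}\ge1$, and put $w=(I-B/s)(\ep_x+\ep_y)$. By \eqref{H}, both $N^{\top}w$ and $w-\ep_x-\ep_y$ are $O(s^{-1/2})$. The Rayleigh quotient of $A=NN^{\top}-rI-D$ at $w$ is therefore $-r-D_{xy}+O(s^{-1/2})$. So $\gamma$ and $m-n$ are at least $1/2$. By Lemma \ref{lines}$(c)$, all but $O(v)$ entries of $M$ are $O(1)$, and the others are $O(s)$. Hence $\tr M^2=O(s^4)$. Since $Z=vs(1+O(1/s))$ and $a>\theta$, \eqref{M2} gives $b=O(1)$.

It follows that $\|EA\|$, $\|EB\|$ and $\|EN\|=\|EBE\|^{1/2}$ are $O(1)$. For every vertex $x$ we have $\|(I-E)\ep_x\|\le\|A\ep_x\|/\theta=O(s^{-1/2})$, and by \eqref{H}
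\[ sEB\ep_x=EB(B\ep_x)-EN(H-sI)N^{\top}\ep_x=O(\sqrt s). \]
So $S=-rI-D$ satisfies $AE\ep_x=ES\ep_x+O(s^{-1/2})$. As $S\ep_x$ has $O(1)$ non-zero entries, each $O(1)$, multiplying by $AE$ gives $A^2E\ep_x=ES^2\ep_x+O(s^{-1/2})$. With $q(X)=(X-b)(X+m)$ we obtain $0=q(A)E\ep_x=q(S)\ep_x+O(s^{-1/2})$. In other words, all entries of
\[ q(S)=(D+\beta I)(D-\gamma I) \]
are $O(s^{-1/2})$.

The diagonal entry at a non-zero row of $D$ shows that $\beta\gamma\ge1/2$, so $\beta\ge1/(2m)$. By \eqref{fb} and \eqref{fm}, $s^2=O(f_b)$ and $s^2=O(f_m)$, whereas $f_a\le vk/\theta^2=O(s)$. So $a$ is an integer. Then $q$ has integer coefficients, and $q(S)=0$. In particular, every row of $D$ is non-zero. On an irreducible block of $D$, the eigenvalue $\gamma$ is simple by the Perron--Frobenius theorem. So on this block $D+\beta I$ is a non-negative symmetric matrix of rank one with diagonal $\beta$, which means that it is $\beta J$. Thus all non-zero entries of $D$ equal $\beta$, and $\beta$ and $\gamma$ are integers. For $x\in C$, the line $C$ is not counted by any $D_{xy}$, so $\beta\le t$.

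Finally, let $z$ be a unit eigenvector of $B$ with eigenvalue $\sigma>0$. Then $\sigma\|Ez\|=\|EBz\|=O(1)$. So its contribution $\sigma\|Ez\|^2$ to $\tr(BE)$ is $O(1)$, and it is $O(1/s)$ if $\sigma\ge s/2$. The non-zero eigenvalues of $B$ are those of $H$. There are $O(s)$ of them, and $O(1)$ of these are below $s/2$. Hence $\tr(BE)=O(1)$.
\end{proof}

\begin{lemma}\label{D0}
We have $D=0$.
\end{lemma}
\begin{proof}
Suppose not. We split $\tr(B(A-\theta I))=v(k-r\theta)=v(\kappa+re)$ over the eigenspaces of $A$, using $\|B-A\|=O(1)$. By \eqref{par}, the eigenvalue $k$ contributes $(k-\theta)(k+O(1))=vre+O(s)$. By Lemma \ref{cells}, $b$ and $-m$ contribute $O(s)$. By \eqref{fa}, $a$ contributes $f_a(a-\theta)(a+O(1))=v\beta\gamma s/a+O(s)$. Therefore
\[ \kappa=\beta\gamma s/a+O(1/s). \]
As $a<ms$, we get $\kappa\ge1$, and so $e=1$ by Lemma \ref{lines}$(d)$. We also get $a+r=\rho s+\sigma$, where $\rho=\beta\gamma/\kappa$ and $\kappa\sigma$ is an integer of size $O(1)$. Now \eqref{fa} reads
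\[ f_a\bigl((\rho-1)s+\sigma-t\bigr)(\rho s+\sigma-\beta)(\rho s+\sigma+\gamma)=(ts+\kappa+1)(\beta s+\kappa)(\gamma s-\kappa). \]
Since $f_a(a-\theta)$ is an integer, the small polynomial $(\rho X+\sigma-\beta)(\rho X+\sigma+\gamma)$ divides $(tX+\kappa+1)(\beta X+\kappa)(\gamma X-\kappa)$. The roots of the quadratic differ by $\kappa/\beta+\kappa/\gamma$. The two negative roots of the cubic differ by at most $\kappa/\beta$, because $0<(\kappa+1)/t\le2\kappa/\beta$. So the larger root $(\beta-\sigma)/\rho$ of the quadratic is $\kappa/\gamma$, which means $\sigma=0$. Cancelling, we find
\[ f_a\beta\gamma\bigl((\rho-1)s-t\bigr)=\kappa^2(ts+\kappa+1). \]
Thus $\rho>1$, so $\rho-1\ge1/\kappa$ and $f_a=O(1)$. Both sides are now small polynomials in $s$, so they coincide. But their constant terms have opposite signs.
\end{proof}

The remaining case ends with an argument modelled on the Krein conditions.

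\begin{proof}[Proof that $v\le m^K$]
By Lemma \ref{D0}, the lines are cliques and $A+rI=NN^{\top}$. As $\ell<v$, we have $m=r$. Since $n<m$, the integer $\delta:=-\kappa$ is positive, and so $e=1$. Equation \eqref{u} with $x=-r$ gives, for unit vectors $u\in\mathcal U$,
\[ (\theta-b)(b+r)\|E_bu\|^2=(a-\theta)(a+r)\|E_au\|^2+\delta. \]
So $E_b$ is injective on $\mathcal U$, and $f_b\ge s$. As $b+r$ is an eigenvalue of $H$ of multiplicity $f_b$, \eqref{H} yields $\theta-b=O(\sqrt s)$. We also have $(b+r)\|E_bu\|^2\le u^{\top}Bu=t$. Taking $u$ with $\|E_au\|^2\ge c/v$, as in Lemma \ref{clique}, we get $a-\theta=O(\sqrt s)$.

Hence all eigenvalues of $H$ are $s+O(\sqrt s)$, apart from $0$ and the simple eigenvalue $k+r$. The latter has the eigenvector $N^{\top}\one$, whose entries are $s+O(1)$. Let $\Pi$ be the projection onto the kernel of $H$. Since $\ell=rts+O(1)$,
\begin{equation}\label{W}
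W=\tfrac1rJ-s\Pi+O(\sqrt s).
\end{equation}
Here $W$ is the adjacency matrix of a graph on the lines, in which $Q$ has valency $t|Q|$. From $\Pi H=0$ we get
\begin{equation}\label{Pi}
\Pi W\ep_Q=-|Q|\,\Pi\ep_Q.
\end{equation}
Taking norms shows that $\pi_Q:=s\Pi_{QQ}$ is $O(1)$. Below, $\approx$, $\lesssim$ and $\gtrsim$ allow an additive error $O(s^{-1/2})$, and a bar denotes the average over all lines.

An edge in $Q$ has $o_Q:=c-|Q|$ common neighbours outside $Q$, so
\[ (W^3)_{QQ}=|Q|(|Q|-1)o_Q+|Q|t(t-1). \]
Evaluating the same number $(W\ep_Q)^{\top}W(W\ep_Q)$ by \eqref{W} and \eqref{Pi} gives $\pi_Q\approx t^2/r-o_Q$. Let $\mathcal P$ be the set of the $tc$ lines that meet $C$ in one vertex, and let $\pi_{\mathcal P}$ be the average of $\pi$ over $\mathcal P$. We have $o_C=0$, and $\sum_{Q\ni x}o_Q=\delta$ for every vertex $x$. Hence
\begin{equation}\label{means}
\bar\pi\approx\frac{t^2}r-\frac\delta r,\qquad \pi_{\mathcal P}\approx\frac{t^2}r-\frac\delta t.
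\end{equation}
As $e=1$, two lines of $\mathcal P$ can meet only in $C$, so $\chi_{\mathcal P}^{\top}W\chi_{\mathcal P}=O(s)$. Since $\Pi$ is positive semidefinite, \eqref{W} gives
\[ \pi_{\mathcal P}\ge s\,\chi_{\mathcal P}^{\top}\Pi\chi_{\mathcal P}/|\mathcal P|^2\approx1/r. \]
By \eqref{means}, $\delta\lesssim t(t-1)$, and so $\bar\pi\gtrsim t/r$.

We estimate $\Sigma=\sum_{Q,Q'}W_{QQ'}\Pi_{QQ'}^2$ in two ways. By \eqref{Pi}, $\sum_{Q'}W_{QQ'}\Pi_{QQ'}=-|Q|\Pi_{QQ}$. So Cauchy--Schwarz gives
\[ \Sigma\ge\sum_Q|Q|\,\Pi_{QQ}^2/t\approx r\,\overline{\pi^2}. \]
On the other hand, $\Pi$ and $\Pi\circ\Pi$ are positive semidefinite, so \eqref{W} gives
\[ \Sigma\le\tfrac1r\tr\Pi+O(\sqrt s)\tr(\Pi\circ\Pi)\approx t\bar\pi. \]
Therefore $\overline{\pi^2}\lesssim\frac tr\bar\pi\lesssim\bar\pi^2$, that is, the variance of $\pi$ is $O(s^{-1/2})$. But by \eqref{means} this variance is at least
\[ \frac{|\mathcal P|}\ell(\bar\pi-\pi_{\mathcal P})^2\approx\frac{\delta^2}{r^3t^2}\ge\frac1{(2m)^5}. \]
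This contradiction completes the proof of Theorem \ref{main}.
\end{proof}

Theorem \ref{main} and Proposition \ref{three} combine as follows.

\begin{corollary}
A Neumaier graph with at most five distinct eigenvalues and more than $\min\{s,m\}^K$ vertices is strongly regular. In particular, only finitely many Neumaier graphs with exactly five distinct eigenvalues have regular cliques of a given order, or smallest eigenvalue above a given bound.
\end{corollary}

For every prime power $q\ge7$ with $q\equiv3\pmod4$, Greaves and Tan \cite{GT} give a Neumaier graph with five eigenvalues, $v=(q+1)q(q-2)$, $s+1=q(q-2)$ and $m=q+1$. So Theorem \ref{main} fails for every $K<3$. We have not decided whether it extends to six eigenvalues, nor whether the polynomial bound of Theorem \ref{cover} holds without the assumption that the regular cliques cover the vertex set.

\begin{thebibliography}{99}

\bibitem{ACDKV} A. Abiad, W. Castryck, M. De Boeck, A.P. Khramova and T. van Veluw, A unified framework for existing and new constructions of Neumaier graphs, arXiv:2610.01273.

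\bibitem{ADDK} A. Abiad, B. De Bruyn, J. D'haeseleer and J.H. Koolen, Neumaier graphs with few eigenvalues, \emph{Des. Codes Cryptogr.} 90 (2022); arXiv:2007.07520.

\bibitem{BCN} A.E. Brouwer, A.M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{DEGK} B. De Bruyn, R.J. Evans, S. Goryainov and J.H. Koolen, preprint (2026), as cited in \cite{GT}.

\bibitem{DGS} P. Delsarte, J.-M. Goethals and J.J. Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977).

\bibitem{EGP} R.J. Evans, S. Goryainov and D. Panasenko, The smallest strictly Neumaier graph and its generalisations, \emph{Electron. J. Combin.} 26(2) (2019), P2.29.

\bibitem{GK} G.R.W. Greaves and J.H. Koolen, Edge-regular graphs with regular cliques, \emph{European J. Combin.} 71 (2018), 194--201.

\bibitem{GKP} G.R.W. Greaves, J.H. Koolen and J. Park, Improving the Delsarte bound, arXiv:2012.09391.

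\bibitem{GT} G. Greaves and Z.K. Tan, Neumaier graphs of coherent rank five, arXiv:2609.02218.

\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.

\bibitem{KKY} H.K. Kim, J.H. Koolen and J.Y. Yang, A structure theory for graphs with fixed smallest eigenvalue, \emph{Linear Algebra Appl.} 504 (2016).

\bibitem{N79} A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, \emph{Arch. Math.} 33 (1979).

\bibitem{N81} A. Neumaier, Regular cliques in graphs and special $1\frac12$-designs, in: \emph{Finite Geometries and Designs}, London Math. Soc. Lecture Note Ser. 49, 1981.

\bibitem{YK} Q. Yang and J.H. Koolen, Edge-regular graphs with fixed smallest eigenvalue with an application to Neumaier graphs, \emph{Discrete Math.} 348 (2025).

\end{thebibliography}
\end{document}
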